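# An elementary proof that Anosov maps dissipate in logarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fannjiang, Nonnenmacher and Wołowski proved that a volume-preserving Anosov diffeomorphism of the torus, perturbed by noise of size $\varepsilon$, has dissipation time of order $\ln(1/\varepsilon)$. Their proof rests on the spectral theory of transfer operators on anisotropic spaces. We give a short proof directly from the definition of an Anosov map, using linear algebra and integration by parts. It needs weaker hypotheses and gives a smaller, explicit leading constant.

## 1. Introduction

### 1.1 Setting

Let $F$ be a volume-preserving map of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $\xi$ be a random vector in $\mathbb R^d$ with an even density $g$. For $0<\varepsilon<1$ put
$$
Uf=f\circ F,\qquad Gf(x)=\mathbb E\,f(x+\varepsilon\xi),\qquad T=GU .
$$
We write $\|\cdot\|$ for the $L^2$ norm, and for the operator norm on the space $L^2_0$ of functions of mean zero. The operator $G$ is a self-adjoint contraction. It multiplies $e_p(x)=e^{2\pi i p\cdot x}$ by $\hat g(\varepsilon p)$. The *noisy* and *coarse-grained dissipation times* are
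$$
\tau=\min\{n:\|T^n\|<e^{-1}\},\qquad \tilde\tau=\min\{n:\|GU^nG\|<e^{-1}\}.
$$

A diffeomorphism $F$ is *Anosov* if there are an invariant splitting $\mathbb R^d=E^s_x\oplus E^u_x$ and constants $A>0$ and $0<\lambda_s<1<\lambda_u$ such that
$$
\|DF^n|_{E^s_x}\|\le A\lambda_s^n,\qquad \|DF^{-n}|_{E^u_x}\|\le A\lambda_u^{-n}\qquad(n\ge0).
$$
The projection $\pi(x)$ onto $E^s_x$ along $E^u_x$ is then bounded uniformly in $x$. Indeed, for a fixed large $m$, unit vectors $v\in E^s_x$ and $w\in E^u_x$ satisfy $\|DF^m\|_\infty|v-w|\ge A^{-1}\lambda_u^m-A\lambda_s^m\ge1$, so the angle between the two subspaces is bounded below.

The lower and upper bounds of [FNW] culminate in the following result.

**Theorem ([FNW, Theorem 4]).** *Let $F$ be a volume-preserving $C^3$ Anosov diffeomorphism, and let $g$ be $C^1$ with fast decay (in particular, with finite first moment).*

*(I) There are $\mu\ge\min(\lambda_u,\lambda_s^{-1})$, $\tilde\sigma\in(0,1)$ and $C$ such that, for small $\varepsilon$,*
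$$
\frac{\ln(1/\varepsilon)}{\ln\mu}-C\le\tilde\tau\le\frac{d+2}{|\ln\tilde\sigma|}\ln(1/\varepsilon)+C .
$$

*(II) If moreover the invariant foliations are $C^{1+\eta}$ and $g$ is $C^2$ with compact support, then there are $\sigma\in[\tilde\sigma,1)$ and $C$ such that, for small $\varepsilon$,*
$$
\frac{\ln(1/\varepsilon)}{\ln\|DF\|_\infty}-C\le\tau\le\frac{d+2}{|\ln\sigma|}\ln(1/\varepsilon)+C .
$$

### 1.2 Previous proofs

The lower bounds are easy. The known proof of the upper bounds has three stages.

1. Construct an anisotropic Banach space of distributions. Prove a compact embedding and a Lasota–Yorke inequality, deduce quasicompactness of the transfer operator, and determine its peripheral spectrum. This gives exponential decay of correlations.
2. Show that the spectral gap survives the noise, using the perturbation theorem of Keller and Liverani [KL].
3. Convert decay of correlations into a bound on the dissipation time [FNW, Theorem 3].

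Nearly all the work is in stages 1 and 2, which [FNW] import from Blank, Keller and Liverani [BKL]. Gouëzel and Liverani [GL] simplified these stages and removed the hypothesis on the foliations. Combined with stage 3, theirs is the simplest complete proof that I know. Other anisotropic spaces are constructed in [BT, FRS]. For part (I) alone, stage 2 is unnecessary, and stage 1 can be replaced by Markov partitions [Bo] or coupling [BL].

More direct arguments give weaker bounds or treat other systems. Feng and Iyer [FI] take exponential mixing as a hypothesis and obtain $\tau=O(\ln^2(1/\varepsilon))$ for Gaussian noise. Logarithmic bounds with explicit constants are known for toral automorphisms [FW] and for certain piecewise affine expanding maps [ILN]. Continuous-time analogues are in [ELM, TZ].

### 1.3 What is new

**Theorem 1.** *Let $F$ be a volume-preserving $C^2$ Anosov diffeomorphism of $\mathbb T^d$, and suppose that $\mathbb E\ln(1+|\xi|)<\infty$. Fix $a\in(\lambda_s,1)$, $b\in(\lambda_u^{-1},1)$, and $\mu>1$ with $\sup_{n\ge0}\mu^{-n}\|DF^n\|_\infty<\infty$. Then there is $C$ such that, for all small $\varepsilon$,*
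$$
\frac{\ln(1/\varepsilon)}{\ln\mu}-C\ \le\ \tau,\ \tilde\tau\ \le\ \kappa\ln(1/\varepsilon)+C,
\qquad \kappa=\frac1{|\ln a|}+\frac1{|\ln b|}.
$$

To recover (I) and (II), take $\mu=\|DF\|_\infty\ge\lambda_u$, and let $\sigma=\tilde\sigma=a=b$ be any number in $(\max(\lambda_s,\lambda_u^{-1}),1)$. The rates produced in [FNW, §6.3] lie in this interval, so even for those rates the factor $d+2$ improves to $2$.

For a hyperbolic automorphism of $\mathbb T^2$ with leading eigenvalue $\lambda$, both times equal $2\ln(1/\varepsilon)/\ln|\lambda|+O(1)$ [FNW, §6.4]. Our $\kappa$ tends to this exact coefficient as $a,b\to|\lambda|^{-1}$.

The main contribution is the proof, in Sections 2–5, which replaces all three stages above. It quotes no theorem from dynamics, not even ergodicity or the existence of stable manifolds.

The idea is to regard a correlation over $n$ steps as a function of the $n$ kicks given by the noise. This function is Lipschitz, uniformly in $\varepsilon$, in each kick that is logarithmically far from both ends. So we can replace one such kick by a random kick of *fixed* size $\delta$, at a cost $O(\delta)$. Averaging over that kick is a compact operator, and it makes the correlation small if the time of the kick is well chosen.

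The general criterion [FNW, Theorem 3] is not needed for this. We give it a short separate proof in Section 6.

### 1.4 Sources of the ideas

In Lemma 2, inverting $I-S$ is the standard functional form of hyperbolicity [Ma]. The least-norm solution is that of least squares shadowing [Wa], and integrating by parts along it imitates Malliavin calculus. Divergence bounds for the unstable component of a vector field are known in linear response theory [Ru, NT]; Lemma 2 is a finite-time substitute for them.

Lemma 4 combines Hopf's argument, in the weak-limit form of [Ba, Co], with RAGE-type time averaging as used in [CKRZ]. Section 5 is a variant of the lower-bound argument of [FNW].

## 2. Splitting a constant vector field

For a sequence of kicks $\omega=(\omega_1,\dots,\omega_n)\in(\mathbb R^d)^n$, put $|\omega|=\max_j|\omega_j|$ and $F_j(x)=F(x)+\omega_j$. Let $F_{k,j}$ be the evolution from time $k$ to time $j$:
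$$
F_{k,j}=F_j\circ\dots\circ F_{k+1}\quad(j>k),\qquad F_{k,k}=\mathrm{id},\qquad F_{k,j}=F_{j,k}^{-1}\quad(j<k).
$$
All these maps preserve volume. In this section, constants depend only on $F$, $a$ and $b$. In particular, they do not depend on $n$ or $k$.

**Lemma 2.** *There are $r_0\in(0,\frac12)$ and $C_0$ with the following property. For $1\le k\le n$, $|\omega|<r_0$ and any unit vector $v\in\mathbb R^d$, there is a $C^1$ vector field $Y$ on $\mathbb T^d$ such that, at every point,*
$$
\begin{aligned}
|\operatorname{div}Y|&\le C_0,\\
|DF_{k,j}\,Y|&\le C_0\,a^{j-k}\qquad(k\le j\le n),\\
|DF_{k,j}\,(v-Y)|&\le C_0\,b^{k-j}\qquad(0\le j\le k).
\end{aligned}
$$

*Proof.* We work on the open set of pseudo-orbits
$$
\Omega=\{\mathbf x=(x_0,\dots,x_n)\in(\mathbb T^d)^{n+1}:\ \operatorname{dist}(x_j,F(x_{j-1}))<r_0\text{ for }1\le j\le n\}.
$$
For $j\in\mathbb Z$, let $\rho_j=a^{j-k}$ if $j\ge k$ and $\rho_j=b^{k-j}$ if $j\le k$. Put $t_j=\rho_{j-1}/\rho_j$, so that $b\le t_j\le a^{-1}$. For $\mathbf x\in\Omega$, define a linear map $L=L(\mathbf x):(\mathbb R^d)^{n+1}\to(\mathbb R^d)^n$ between Euclidean spaces by
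$$
(LZ)_j=Z_j-t_j\,DF(x_{j-1})Z_{j-1}\qquad(1\le j\le n).
$$

*Step 1: if $r_0$ is small, then $\|(LL^*)^{-1}\|\le C$.*

Extend $\mathbf x$ to a sequence indexed by $\mathbb Z$, using true orbits at both ends. On $\ell^2(\mathbb Z;\mathbb R^d)$ define
$$
(SZ)_j=t_j\,DF(x_{j-1})Z_{j-1},\qquad (PZ)_j=\pi(x_j)Z_j,\qquad Q=I-P .
$$
The operators $S$, $S^{-1}$, $P$ and $Q$ have norm at most $C$. Both $S^NP$ and $S^{-N}Q$ are weighted shifts, so the norm of each is the supremum of the norms of its $d\times d$ blocks. If $\mathbf x$ is a true orbit, the Anosov condition therefore gives
$$
\|S^NP\|\le C(\lambda_s/a)^N,\qquad \|S^{-N}Q\|\le C(b\lambda_u)^{-N}.
$$
Fix $N$ so that both bounds are below $\frac18$.

For a pseudo-orbit, the points $x_{j+i}$ with $|i|\le N$ are uniformly close to $F^i(x_j)$ when $r_0$ is small. By uniform continuity of $DF$ and its inverse, we can fix $r_0$ so that $\|S^NP\|\le\frac14$ and $\|S^{-N}Q\|\le\frac14$ for all $\mathbf x\in\Omega$. Now telescope:
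$$
(I-S)\Big(\sum_{i=0}^{N-1}S^iP-\sum_{i=1}^{N}S^{-i}Q\Big)=I-S^NP-S^{-N}Q .
$$
The right side is within $\frac12$ of $I$, so $I-S$ has a right inverse of norm at most $C$. Extend the data by zero and restrict the solution to the indices $0,\dots,n$. This gives a right inverse $M$ of $L$ with $\|M\|\le C$. Hence $|y|=|M^*L^*y|\le C|L^*y|$ for all $y$, which proves the claim.

*Step 2: a vector field on $\Omega$ with bounded divergence.*

Let $w\in(\mathbb R^d)^n$ have $k$th entry $v$ and all other entries zero. Put
$$
Z(\mathbf x)=L^*(LL^*)^{-1}w .
$$
Then $LZ=w$, and $Z$ is $C^1$ because $F$ is $C^2$.

Let $\partial$ be the derivative in one coordinate of one point $x_j$. At most one block of $L$ depends on $x_j$, so $\|L\|+\|\partial L\|\le C$. Step 1, the product rule and the identity $\partial(H^{-1})=-H^{-1}(\partial H)H^{-1}$ give
$$
|Z|+|\partial Z|\le C .
$$
Define a vector field $V=(V_0,\dots,V_n)$ on $\Omega$ by $V_j=\rho_jZ_j$. Since $\rho_k=1$ and the weights are summable,
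$$
V_j-DF(x_{j-1})V_{j-1}=w_j,\qquad |V_j|\le C\rho_j,\qquad |\operatorname{div}V|\le C\sum_j\rho_j\le C'. \tag{1}
$$

*Step 3: change coordinates.*

Use $(x_k,\omega)$ as coordinates on $\Omega$, where $\omega_j=x_j-F(x_{j-1})$ and $|\omega|<r_0$. This $C^2$ change of coordinates preserves volume. Indeed, $\mathbf x\mapsto(x_0,\omega)$ has a triangular Jacobian with unit diagonal, and for fixed $\omega$ the map $x_0\mapsto x_k=F_{0,k}(x_0)$ preserves volume. So the divergence of $V$ is the same in both coordinate systems.

By the first identity in (1), the components of $V$ in the new coordinates are $(V_k,w)$. Since $w$ is constant,
$$
\operatorname{div}V=\operatorname{div}_{x_k}V_k\qquad\text{with $\omega$ held fixed}.
$$
For the given $\omega$, let $Y(x)=V_k(x,\omega)$. Then $|\operatorname{div}Y|\le C'$.

The same identity in (1) gives $V_j=DF_{k,j}Y$ for $j\ge k$, and $V_j=DF_{k,j}(Y-v)$ for $j<k$. The remaining bounds now follow from $|V_j|\le C\rho_j$ and $|v-Y|\le1+C$. ∎

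## 3. Two integrations by parts

Put $U_\omega f=f\circ F_{0,n}$. For smooth $f$ and $h$, consider the correlation
$$
c(\omega)=\int h\,U_\omega f .
$$
Seen from time $k$, the two observables are $f_k=f\circ F_{k,n}$ and $h_k=h\circ F_{k,0}$. By a change of variables,
$$
c(\omega_1,\dots,\omega_k+z,\dots,\omega_n)=\int f_k(x+z)\,h_k(x)\,dx. \tag{2}
$$

**Lemma 3.** *If $|\omega|<r_0$, the derivative of $c$ with respect to $\omega_k$ in any unit direction $v$ has modulus at most*
$$
C_0\big(a^{n-k}\|\nabla f\|\,\|h\|+b^k\|f\|\,\|\nabla h\|+\|f\|\,\|h\|\big).
$$

*Proof.* By (2), the derivative is $\int(v\cdot\nabla f_k)\,h_k$. Write $v=Y+(v-Y)$ with $Y$ from Lemma 2, and integrate the second part by parts. The derivative becomes
$$
\int(Y\cdot\nabla f_k)\,h_k-\int f_k\,(v-Y)\cdot\nabla h_k+\int f_k\,h_k\operatorname{div}Y .
$$
The chain rule and Lemma 2 give
$$
|Y\cdot\nabla f_k|\le C_0a^{n-k}\,|\nabla f|\circ F_{k,n},\qquad
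|(v-Y)\cdot\nabla h_k|\le C_0b^k\,|\nabla h|\circ F_{k,0}.
$$
Apply Cauchy–Schwarz to each term, and use that the maps preserve volume. ∎

The next lemma concerns only the unperturbed map. For $0<\delta<\frac12$, let $Jf(x)$ be the average of $f(x+z)$ over the ball $|z|<\delta$.

**Lemma 4.** *Given $\delta$ and $\eta>0$, there is $K$ such that every $\phi\in L^2_0$ with $\|\phi\|\le1$ satisfies $\|JU^i\phi\|\le\eta$ for some $0\le i<K$.*

*Proof.* Define a seminorm on $L^2$ by
$$
[\psi]_K^2=\sup_{\|\phi\|\le1}\frac1K\sum_{i=0}^{K-1}|\langle U^i\phi,\psi\rangle|^2\le\|\psi\|^2 .
$$
The number $K[\psi]_K^2$ is the norm of the Gram matrix of the vectors $U^{-i}\psi$, $0\le i<K$. This norm is at most the largest absolute row sum, so
$$
[\psi]_K^2\le\frac2K\sum_{m=0}^{K-1}|\langle U^m\psi,\psi\rangle| . \tag{3}
$$

We claim that $[e_p]_K\to0$ as $K\to\infty$, for each $p\ne0$. Write $e_p=\operatorname{div}(\chi v)$, where $v=p/|p|$ and $\chi=e_p/(2\pi i|p|)$. Let $Y_k$ be the field of Lemma 2 for $\omega=0$ and $n=2k$. Then
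$$
e_p=\operatorname{div}(\chi Y_k)+\operatorname{div}(\chi(v-Y_k)).
$$
Both terms are bounded uniformly in $k$. Along a subsequence they converge weakly in $L^2$ to functions $\psi^s$ and $\psi^u$ with $\psi^s+\psi^u=e_p$.

Fix $m\ge0$ and a smooth $f$. For $k\ge m$, pair the first term with $U^mf$ and the second with $U^{-m}f$. Integrate by parts, apply Lemma 2, and pass to the limit. This gives
$$
|\langle U^mf,\psi^s\rangle|\le C_0a^m\|\nabla f\|,\qquad
|\langle U^{-m}f,\psi^u\rangle|\le C_0b^m\|\nabla f\| .
$$
Since $U$ is unitary and smooth functions are dense, both inner products tend to zero as $m\to\infty$ for every $f\in L^2$. Take $f=\psi^s$ in the first and $f=\psi^u$ in the second, and note that $|\langle U^{-m}\psi^u,\psi^u\rangle|=|\langle U^m\psi^u,\psi^u\rangle|$. By (3),
$$
[e_p]_K\le[\psi^s]_K+[\psi^u]_K\to0 .
$$

Finally, $J$ is convolution with an $L^2$ function, so its Fourier multipliers $J_p$ are square summable. For $\phi\in L^2_0$ with $\|\phi\|\le1$, Parseval's identity gives
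$$
\frac1K\sum_{i=0}^{K-1}\|JU^i\phi\|^2\le\sum_{p\ne0}|J_p|^2\,[e_p]_K^2 .
$$
The right side does not depend on $\phi$, and it tends to zero by dominated convergence. ∎

## 4. The upper bounds

**Proposition 5.** *There are $r>0$ and $C$ such that, for each $\varepsilon\in(0,1)$, some $n$ with $1\le n\le\kappa\ln(1/\varepsilon)+C$ satisfies*
$$
\|GU_\omega G\|\le\tfrac14\qquad\text{for all }\omega\in(\mathbb R^d)^n\text{ with }|\omega|\le r .
$$

*Proof.* Put $\eta=1/20$. Choose the following constants, none of which depends on $\varepsilon$:

- $\delta\in(0,r_0)$ with $3C_0\delta\le\eta$;
- $K$ from Lemma 4 for these $\delta$ and $\eta$, and $r=\delta/K$;
- $R\ge1$ such that $|\hat g|\le\eta$ outside the ball of radius $R$, by the Riemann–Lebesgue lemma.

Put $\Lambda=2\pi R/\varepsilon$ and
$$
k_0=\Big\lceil\frac{\ln\Lambda}{|\ln b|}\Big\rceil,\qquad k_1=k_0+K,\qquad n=k_1+\Big\lceil\frac{\ln\Lambda}{|\ln a|}\Big\rceil .
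$$
Then $n\le\kappa\ln(1/\varepsilon)+C$.

Let $\Pi$ be the projection onto the modes $e_p$ with $0<|p|\le R/\varepsilon$. It commutes with $G$, and $\|G-\Pi G\|\le\eta$. Hence
$$
\|GU_\omega G\|\le2\eta+\|\Pi U_\omega\Pi\| .
$$
It therefore suffices to prove $|c(\omega)|\le3\eta$ for unit vectors $f,h$ in the range of $\Pi$.

Such functions satisfy $\|\nabla f\|,\|\nabla h\|\le\Lambda$. For $k_0<k\le k_1$ we have $a^{n-k}\Lambda\le1$ and $b^k\Lambda\le1$. By Lemma 3, on $\{|\omega|<r_0\}$ the function $c$ is $3C_0$-Lipschitz in each of these $K$ kicks $\omega_k$.

First set these $K$ kicks to zero. This changes $c$ by at most $3C_0Kr\le\eta$. For the new sequence, $f_{k_1-i}=U^if_{k_1}$ for $0\le i<K$. Lemma 4 therefore gives a time $k\in(k_0,k_1]$ with $\|Jf_k\|\le\eta$.

Next replace the $k$th kick by any $z$ with $|z|<\delta$. This changes $c$ by at most $3C_0\delta\le\eta$. By (2), the average of the resulting correlation over $z$ is $\int(Jf_k)\,h_k$, which has modulus at most $\eta$. Hence $|c(\omega)|\le3\eta$. ∎

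*Proof of the upper bounds in Theorem 1.* Take $n$ from Proposition 5. The choice $\omega=0$ gives $\|GU^nG\|\le\frac14<e^{-1}$, so $\tilde\tau\le n$.

For $\tau$, let $\omega_1,\dots,\omega_{n-1}$ be independent copies of $\varepsilon\xi$, and let $\omega_n=0$. Then $\mathbb E\,U_\omega=(UG)^{n-1}U$, so
$$
T^{n+1}=\mathbb E[GU_\omega G]\,U .
$$
The operator $GU_\omega G$ is always a contraction. Thus
$$
\|T^{n+1}\|\le\tfrac14+n\,\mathbb P(|\xi|>r/\varepsilon).
$$
The logarithmic moment gives $(\ln t)\,\mathbb P(|\xi|>t)\to0$ as $t\to\infty$. Since $n=O(\ln(1/\varepsilon))$, the last term tends to zero with $\varepsilon$. So $\tau\le n+1$ for small $\varepsilon$. ∎

## 5. The lower bounds

Let $\phi=e_p$ with $|p|=1$. The function $U^j\phi$ has modulus one and is $C\mu^j$-Lipschitz, so
$$
\|(G-I)U^j\phi\|\le\mathbb E\min(2,\,C\varepsilon\mu^j|\xi|).
$$
We also have
$$
T^n-U^n=\sum_{j=1}^nT^{n-j}(G-I)U^j,\qquad GU^nG-U^n=GU^n(G-I)+(G-I)U^n .
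$$
Consequently, if $\varepsilon\mu^n\le t$, then both $T^n\phi$ and $GU^nG\phi$ lie within
$$
\Phi(t)=2\,\mathbb E\sum_{i\ge0}\min(2,\,Ct\mu^{-i}|\xi|)
$$
of the unit vector $U^n\phi$.

For $t\le1$ the sum is at most $C'(1+\ln(1+|\xi|))$, which is integrable. By dominated convergence, $\Phi(t)\to0$ as $t\to0$. Fix $t>0$ with $\Phi(t)\le\frac12$. Then $\|T^n\|$ and $\|GU^nG\|$ are at least $\frac12>e^{-1}$ for every $n\le\ln(t/\varepsilon)/\ln\mu$. This completes the proof of Theorem 1. ∎

## 6. The general correlation criterion

This section is independent of the preceding ones. It replaces the double Fourier expansion and Poisson summation in the proof of [FNW, Theorem 3] by smoothing and duality. That device is standard in the study of enhanced dissipation, and I claim no novelty for it.

Let $F$ be any volume-preserving map. Let $0\le s_*\le s$ and $q=d+s+s_*$. Assume that $g\in C^{[s]+1}$ and that its derivatives of order at most $[s]+1$ are $O(|x|^{-M})$ for some $M>d$. Given a positive function $\Gamma$, say that an operator $W$ *has decay $\Gamma$* if
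$$
|\langle f,W^nh\rangle|\le\Gamma(n)\,\|f\|_{C^{s_*}}\|h\|_{C^s}
$$
for all $n\ge0$ and all $f,h$ of mean zero.

**Theorem 6.** *The following hold for small $\varepsilon$, with $C$ independent of $n$ and $\varepsilon$.*

1. *If $U$ has decay $\Gamma$, then $\|GU^nG\|\le C\,\Gamma(n)\,\varepsilon^{-q}$.*
2. *If $T$ has decay $\Gamma$ for all small $\varepsilon$, and $U^*$ is bounded on $C^s$, then $\|T^{n+2}\|\le C\,\Gamma(n)\,\varepsilon^{-q}$.*
3. *If $T$ has decay $\Gamma$ for all small $\varepsilon$, and $\Gamma(n)\le B\,\Gamma(n+1)$ for some $B\ge1$ and all $n$, then $\|T^n\|\le C\,\Gamma(n)\,\varepsilon^{-q}$.*

Parts 1 and 2 are what the proof in [FNW] establishes. Part 2 is printed there with $T^n$ on the left, although the argument estimates $T^{n+2}$. For arbitrary $\Gamma$, I too prove only the shifted form. Part 3 gives the printed form, with no hypothesis on $U^*$, for a class of rates containing the power laws and exponentials used in [FNW].

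*Proof.* For $|\alpha|\le[s]+1$, the periodic convolution kernel of $\partial^\alpha G$ has $L^1$ norm $O(\varepsilon^{-|\alpha|})$ and supremum $O(\varepsilon^{-d-|\alpha|})$. Its $L^2$ norm is therefore $O(\varepsilon^{-d/2-|\alpha|})$. Recall the interpolation inequality
$$
\|u\|_{C^t}\le C\|u\|_\infty^{1-t/t'}\|u\|_{C^{t'}}^{t/t'}\qquad(0\le t<t').
$$
Together with Cauchy–Schwarz, it gives
$$
\|Gf\|_{C^t}\le C\varepsilon^{-d/2-t}\|f\|\qquad(0\le t\le s). \tag{4}
$$

For part 1, apply the decay hypothesis and (4) to $\langle f,GU^nGh\rangle=\langle Gf,U^nGh\rangle$.

For part 2, note that $U^*$ is bounded on $L^\infty$ and on $C^s$. By interpolation, (4) also holds for $U^*Gf$. Apply the decay hypothesis to
$$
\langle f,T^{n+2}h\rangle=\langle U^*Gf,\,T^nGUh\rangle .
$$

For part 3, the argument for part 1 gives $\|GT^nG\|\le y_n:=C\,\Gamma(n)\,\varepsilon^{-q}$, where we may assume $y_0\ge1$. Put $x_n=\|T^nG\|$. Since $G$ is self-adjoint, $\|Gu\|^2\le\|u\|\,\|G^2u\|$. Taking $u=UT^{n-1}Gf$ yields $x_n^2\le x_{n-1}y_n$. By induction $x_n\le By_n$, and so $\|T^{n+1}\|\le x_n\le B^2y_{n+1}$. ∎
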